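# Weak multiplier Hopf algebras with integrals

Claude

*Autonomous unpublished manuscript*

## Automatic regularity and duality

**Abstract**

Let $(A,\Delta)$ be a weak multiplier Hopf algebra. Van Daele and Wang constructed its dual under two hypotheses: that it is *regular*, and that it has a *faithful set of integrals*. We show that the first hypothesis is superfluous, and that the second reduces to the existence of one non-zero integral on each component.

More precisely, every weak multiplier Hopf algebra is, in a unique way, the direct sum of an algebraic quantum groupoid and a weak multiplier Hopf algebra without integrals. The first summand is the bidual. In particular, a multiplier Hopf algebra with an integral is regular.

We also prove that every separability idempotent is regular. Finally, we determine all integrals on an algebraic quantum groupoid and decide when a single faithful one exists.

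## 0. Introduction

The antipode $S$ of a weak multiplier Hopf algebra $(A,\Delta)$ is a map from $A$ to the multiplier algebra $M(A)$. The pair is *regular* if and only if $S$ is a bijection of $A$ onto itself [W1, Theorem 4.10]. A regular weak multiplier Hopf algebra with a faithful set of integrals is called an *algebraic quantum groupoid*.

Write $\widehat A$ for the span of the functionals $\varphi(\,\cdot\,a)$, with $\varphi$ a left integral and $a\in A$. The main result of Van Daele and Wang [W3, Theorems 2.15 and 2.19] is the following. *If $A$ is an algebraic quantum groupoid, then so is $\widehat A$, with the transposed operations, and evaluation identifies $A$ with the dual of $\widehat A$.*

In Section 4 of [W3] they ask what happens without regularity, and point out that this is open even for multiplier Hopf algebras. We answer the question as follows (Theorems 3.4 and 3.5).

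**Theorem.** *Every weak multiplier Hopf algebra has a unique decomposition $A=A_1\oplus A_0$, where $A_1$ is an algebraic quantum groupoid and $A_0$ has no left or right integral. The space $\widehat A$ is an algebraic quantum groupoid, and its dual is $A_1$. In particular, if $A$ is indecomposable and has one left or right integral, then it is regular, its integrals form a faithful set, and biduality holds.*

Nothing more can be expected. The functionals in $\widehat A$ vanish on $A_0$, and $A_0$ need not be regular, since there are Hopf algebras with a non-bijective antipode [Ta].

**Relation with earlier work**

For Hopf algebras, Radford proved that a non-zero integral forces the antipode to be bijective [R]. See [IR] for a short proof and [SS] for a categorical treatment. Two further difficulties arise in our setting.

Without an identity, we do not know that $S(A)\subseteq A$, nor that $(1\otimes a)\Delta(b)$ lies in $A\otimes A$. So the expected right integral $\varphi\circ S$ is not even defined. In the weak case, moreover, an integral need not be faithful, and other integrals have to be constructed from the given one.

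The Larson–Sweedler theorems in [KVD] and [VD3] produce an antipode, but they start from faithful sets of both left and right integrals, together with regularity conditions on the coproduct. The results on integration and duality in [Ti] and [TVW] also assume regularity. The construction of the dual in the regular case is taken from [W3]; our contribution is the removal of the hypotheses. Arguments adapted from that paper are indicated where they occur.

**Content of the paper**

In *Section* 1 we show that the base algebras are always direct sums of matrix algebras. In *Section* 2 we develop the formulas for integrals without using an inverse of $S$. *Section* 3 contains the main results.

In *Section* 4 we treat the existence of a single faithful integral. We give a necessary and sufficient condition, and an example showing that the Frobenius condition suggested in [W3] is not sufficient. *Section* 5 lists some remaining questions.

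**Conventions and notations**

Algebras are over $\mathbb C$. The identity map is $\iota$ and the flip is $\zeta$. Products of subspaces denote linear spans. We use the Sweedler notation without summation signs, and we write $E=E_{(1)}\otimes E_{(2)}$ for the canonical idempotent. Direct summands are allowed to be zero.

## 1. The base algebras in the non-regular case

Let $(A,\Delta)$ be a weak multiplier Hopf algebra [W1, Definition 1.14], *not assumed to be regular*. We use the following facts from [W1] and from Sections 1 and 2 of [W2].

**(a)** The algebra $A$ has local units [W2, Proposition 2.21]. The maps
$$T_1(a\otimes b)=\Delta(a)(1\otimes b),\qquad T_2(c\otimes a)=(c\otimes1)\Delta(a)$$
have ranges $E(A\otimes A)$ and $(A\otimes A)E$. Both $(\varepsilon\otimes\iota)T_1$ and $(\iota\otimes\varepsilon)T_2$ are the multiplication map. The coproduct is *full*: a functional $\omega$ is zero if $(\omega\otimes\iota)T_1=0$ or $(\iota\otimes\omega)T_2=0$. It extends to a coassociative homomorphism on $M(A)$ with $\Delta(1)=E$.

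**(b)** The antipode is an anti-homomorphism with $S(A)A=AS(A)=A$ [W1, Proposition 3.6]. It therefore extends to $M(A)$. The maps
$$R_1(a\otimes b)=a_{(1)}\otimes S(a_{(2)})b,\qquad R_2(c\otimes a)=cS(a_{(1)})\otimes a_{(2)}$$
send $A\otimes A$ into itself, and
$$T_1R_1(z)=Ez,\qquad T_2R_2(z)=zE.\tag{1.1}$$
We have $a_{(1)}S(a_{(2)})a_{(3)}=a$ and $S(a_{(1)})a_{(2)}S(a_{(3)})=S(a)$.

**(c)** Put $\varepsilon_s(a)=S(a_{(1)})a_{(2)}$ and $\varepsilon_t(a)=a_{(1)}S(a_{(2)})$. Then $B=\varepsilon_s(A)$ and $C=\varepsilon_t(A)$ are commuting non-degenerate subalgebras of $M(A)$, with $AB=BA=AC=CA=A$. They are contained, respectively, in
$$A_s=\{y\in M(A)\mid\Delta(y)=E(1\otimes y)=(1\otimes y)E\},$$
$$A_t=\{x\in M(A)\mid\Delta(x)=E(x\otimes 1)=(x\otimes 1)E\}.$$

**(d)** The idempotent $E$ is a *separability idempotent* in $M(B\otimes C)$, in the sense of [VD2, Definition 1.4]. This means that $(y\otimes1)E$ and $E(1\otimes x)$ lie in $B\otimes C$ for $y\in B$ and $x\in C$, that the legs of $E$ are all of $B$ and $C$, and that
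$$E(y\otimes1)=E(1\otimes S(y)),\qquad(1\otimes x)E=(S(x)\otimes1)E\tag{1.2}$$
for non-degenerate anti-homomorphisms $S:B\to M(C)$ and $S:C\to M(B)$. Here these are the restrictions of the antipode. For any separability idempotent, $B$ and $C$ have local units [VD2, Proposition 1.10].

By (a) and (b), for finitely many $a\in A$ and any $k\ge0$ there is $e\in A$ with $S^k(e)a=aS^k(e)=a$. By (c) and (d), $(1\otimes a)E=0$ implies $a=0$.

**Separability idempotents are regular**

Van Daele determined the structure of *regular* separability idempotents, those for which the two maps $S$ are bijections between $B$ and $C$. He left open whether there are others [VD2]. There are none.

**1.1 Proposition.** *Let $E\in M(B\otimes C)$ be any separability idempotent. Then $B=\bigoplus_{i\in I}B_i$ and $C=\bigoplus_{i\in I}C_i$ are direct sums of full matrix algebras. The maps $S$ are anti-isomorphisms $B_i\to C_i$ and $C_i\to B_i$, and $E=\sum_iE^i$ with $E^i\in B_i\otimes C_i$. Moreover*
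$$S(E_{(1)})E_{(2)}=1,\qquad E_{(1)}\otimes E_{(2)}=S(E_{(2)})\otimes S(E_{(1)}).\tag{1.3}$$

**Proof:** i) Let $\pi:B\to Q$ be a homomorphism onto a finite-dimensional algebra. Then $Q$ is unital and $\pi$ extends to $M(B)$. Choose $e\in B$ with $\pi(e)=1$. The idempotent
$$E_Q=(\pi\otimes\iota)E=(\pi\otimes\iota)((e\otimes1)E)$$
lies in $Q\otimes C$ and has left leg $Q$. Write $E_Q=\sum_kq_k\otimes x_k$, where the $q_k=\pi(y_k)$ form a basis of $Q$. The span $W$ of the $x_k$ has the same dimension as $Q$. By (1.2), it is a left ideal of $C$ with $WS(B)\subseteq W$. Using local units we also get $M(C)W\subseteq W$.

Put $p=\sum_kS(y_k)x_k\in W$. As $E_Q=E_Q^2=E_Q(1\otimes p)$, the element $p$ is a right identity of $W$. Consequently
$$E_Q(\pi(y)\otimes1)=E_Q(1\otimes pS(y)).$$
So $\beta(\pi(y))=pS(y)$ is a well-defined injective anti-homomorphism $Q\to W$. It is bijective for reasons of dimension, and $p$ is the identity of $W$.

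Next put $\gamma(x)=\pi(S(x))$ for $x\in W$. If $\gamma(x)=0$, then $xW=0$ by (1.2), so $x=0$. Hence $\gamma:W\to Q$ is bijective. By (1.2), the element $F=\sum_kq_k\otimes\gamma(x_k)$ satisfies $(q\otimes1)F=F(1\otimes q)$ for all $q\in Q$. From $E_Q^2=E_Q$ we get $\sum_kq_k\gamma(x_k)=1$. Thus $Q$ is separable, hence semisimple.

ii) For $y\in B$, the right ideal $yB$ lies in the left leg of $(y\otimes1)E$, so it is finite-dimensional. By i) it is a semisimple module. Hence $B$ is a sum of finite-dimensional simple right modules, and it is the direct sum of its isotypic components $B_i$. These are two-sided ideals. By non-degeneracy, $B_i$ acts faithfully on the corresponding simple module, so it is a full matrix algebra. By symmetry, $C$ is also a direct sum of matrix algebras.

iii) Apply i) with $Q=B_i$, and write $E^i$ and $C_i$ for $E_Q$ and $W$. Since $C_i=Cp=pCp$, the idempotent $p$ is central in $C$. So the simple algebra $C_i$ is a block of $C$. These blocks span $C$, because the right leg of $E$ is $C$.

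By (1.2), $C_jS(B_i)=0$ for $j\ne i$. Hence the blocks $C_i$ are distinct and $S=\beta$ on $B_i$. Likewise $S(C_i)B_j=0$ for $j\neq i$, so $S=\gamma$ on $C_i$. The first formula of (1.3) says that $p$ is the identity of $C_i$.

iv) Work in one block and put $E'=S(E_{(2)})\otimes S(E_{(1)})$. Applying $\zeta(S\otimes S)$ to the second formula of (1.2) shows that $E'$ satisfies the first one. Therefore
$$E'=E'(1\otimes S(E_{(1)})E_{(2)})=E'E=(S(E_{(2)})S^2(E_{(1)})\otimes1)E=E.\qquad\square$$

We return to $A$. Let $e_i$ and $f_i$ be the identities of $B_i$ and $C_i$. They are interchanged by $S$. An element of $A$ is annihilated, on both sides, by almost all of them. Hence $M(B)=\prod B_i\subseteq A_s$ and $M(C)=\prod C_i\subseteq A_t$. Also, $E$ becomes a finite sum when either leg is multiplied, on either side, by an element of $A$.

**Coverings**

Since regularity is not available, we state exactly how the Sweedler notation is used. A linear map $L:A\to V$ *covers the first leg* if for each $a$ there is an element of $V\otimes A$, written $L(a_{(1)})\otimes a_{(2)}$, whose product with $1\otimes b$ is $(L\otimes\iota)T_1(a\otimes b)$ for all $b$. This element is unique. Covering of the last leg is defined in the same way with $T_2$.

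The maps $u\mapsto cu$ and $u\mapsto cS(u)$ cover the first leg, and so does any map that factors through one of them. This includes $u\mapsto cS^k(u)$ for all $k\geq 0$. Indeed, for a suitable $e$ it equals $cS^k(eu)$ if $k$ is even, and $cS^{k-1}(eS(u))$ if $k$ is odd.

On the last leg we only use $L'(u)=ub$ and $L'(u)=S(u)b$. The finite tensor $L(a_{(1)})\otimes a_{(2)}\otimes L'(a_{(3)})$ does not depend on which leg is covered first. For $L'(u)=ub$, multiply on the right by $1\otimes b'\otimes1$, and use coassociativity and $E(b'\otimes b)\in T_1(A\otimes A)$. The other case reduces to this one after left multiplication of the last factor by $S(e)$.

**1.2 Lemma.** *For $a,b,c,h\in A$ and $k\in\{0,2\}$ we have*
$$\varepsilon_t(a_{(1)})\otimes a_{(2)}b=S(E_{(1)})\otimes E_{(2)}ab,\tag{1.4}$$
$$R_1T_1(a\otimes b)=aE_{(1)}\otimes S(E_{(2)})b,\tag{1.5}$$
$$(c\otimes a)\Delta(b)=(cS(a_{(1)})\otimes1)\Delta(a_{(2)}b),\tag{1.6}$$
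$$\Delta(a)(1\otimes S^{k+1}(h))=\Delta(aS^{k+1}(h_{(1)}))(S^k(h_{(2)})\otimes1).\tag{1.7}$$

**Proof:** i) Applying the counit to (1.1) gives $\varepsilon_t(u)=\varepsilon(E_{(1)}u)E_{(2)}$ and $\varepsilon_s(u)=E_{(1)}\varepsilon(uE_{(2)})$. By Proposition 1.1, $S^{-1}$ is defined on $B$ and $C$. With (1.2) we find
$$\varepsilon_t(a_{(1)})\otimes a_{(2)}b=E_{(2)}\otimes S^{-1}(E_{(1)})ab,\qquad ca_{(1)}\otimes\varepsilon_s(a_{(2)})b=caS^{-1}(E_{(2)})\otimes E_{(1)}b.$$
Now (1.3) gives (1.4) and (1.5). For (1.6), multiply $(c\otimes a)E=T_2R_2(c\otimes a)$ by $\Delta(b)$.

ii) Formula (1.7) for $k=0$ follows from (1.1):
$$\begin{aligned}\Delta(aS(h_{(1)}))(h_{(2)}\otimes b)&=\Delta(aS(h_{(1)})h_{(2)})(1\otimes S(h_{(3)})b)\\&=\Delta(a)(1\otimes\varepsilon_s(h_{(1)})S(h_{(2)})b)=\Delta(a)(1\otimes S(h)b).\end{aligned}$$

iii) Consider the anti-homomorphism $\Delta'=\zeta(S\otimes S)\Delta$ on $M(A)$. By (1.3), $\Delta'(1)=E$. Right multiplication by $1\otimes S(c)$ shows that $\Delta'(h)(b\otimes1)=S(h_{(2)})b\otimes S(h_{(1)})$. So ii) gives
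$$\Delta(a)\Delta'(h)(b\otimes1)=\Delta(aS(h_{(1)}))(\varepsilon_t(h_{(2)})b\otimes1)=\Delta(aS(h))(b\otimes1).$$
Hence $\Delta'=\Delta\circ S$ on $A$. The same holds on $M(A)$, since both maps send $1$ to $E$ and $\Delta(S(A))(A\otimes A)=E(A\otimes A)$. It follows that $\Delta\circ S^2=(S^2\otimes S^2)\Delta$.

Choose $e$ with $aS^2(e)=a$. Apply $S^2\otimes S^2$ to the case $k=0$ with $e$ in place of $a$, and multiply on the left by $\Delta(a)$. This gives the case $k=2$. $\square$

**Components**

Call an idempotent $w=\sum_{i\in I'}e_i$, with $I'\subseteq I$, *splitting* if it is central in $M(A)$ and $S(w)=w$. Then $w\in A_s\cap A_t$, so that
$$\Delta(wa)=(w\otimes w)\Delta(a),\qquad S(wa)=wS(a),\qquad E(w\otimes1)=E(1\otimes w).$$
All structure maps and axioms therefore restrict to $wA$ and $(1-w)A$. This is what we mean by a *direct sum* of weak multiplier Hopf algebras.

Consider the equivalence relation on $I$ generated by $i\sim j$ when $e_iAe_j\ne0$ or $e_if_j\ne0$. The idempotent $w$ is splitting exactly when $I'$ is a union of classes. So $A$ is the direct sum of indecomposable summands, one for each class. We call them the *components* of $A$.

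## 2. Integrals without regularity

We use Definition 1.1 of [W3], read with the coverings that are available.

**2.1 Definition.** A functional $\varphi$ on $A$ is *left invariant* if for each $a$ there is $P_\varphi(a)\in A_t$ such that
$$(\iota\otimes\varphi)((c\otimes1)\Delta(a))=cP_\varphi(a)\qquad\text{for all }c\in A.$$
A functional $\psi$ is *right invariant* if for each $a$ there is $y\in A_s$ with $(\psi\otimes\iota)(\Delta(a)(1\otimes b))=yb$ for all $b$. Non-zero invariant functionals are called *integrals*. The space of left invariant functionals is denoted by $\mathcal I$.

If $\varphi\in\mathcal I$ and $y,y'\in M(B)$, then $\varphi(y'\,\cdot\,y)\in\mathcal I$, because $\Delta(y'ay)=(1\otimes y')\Delta(a)(1\otimes y)$.

**The invariance formulas**

The next two results extend Propositions 1.4 and 1.5 of [W3].

**2.2 Lemma.** *Let $\varphi\in\mathcal I$, $a\in A$ and $x\in M(C)$. Then $P_\varphi(a)\in C$ and*
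$$P_\varphi(a)=S(E_{(1)})\,\varphi(E_{(2)}a)=E_{(2)}\,\varphi(aS(E_{(1)})),\tag{2.1}$$
$$\varphi(xa)=\varphi(aS^2(x)).\tag{2.2}$$

**Proof:** The definition shows that $P=P_\varphi$ is an $M(C)$-bimodule map. As $x'\varepsilon_t(b)=\varepsilon_t(x'b)$ for $x'\in A_t$, we get $P(A)=P(AC)\subseteq A_tC\subseteq C$.

Given $c,d\in A$, write $(c\otimes d)E=\sum(p\otimes1)\Delta(q)$. By coassociativity,
$$ca_{(1)}\otimes dP(a_{(2)})=\sum(p\otimes1)\Delta(qP(a))=(cP(a)\otimes d)E.$$
Let $\mu$ be the functional on $C$ with $(\iota\otimes\mu)E=1$. It exists because the left leg of $E^i$ is $B_i$. Cancel $d$ and apply $\iota\otimes\mu$. We get $ca_{(1)}\mu(P(a_{(2)}))=ca_{(1)}\varphi(a_{(2)})$, so $\varphi=\mu\circ P$ by fullness.

For $x\in C$, (1.2) gives
$$E_{(1)}\mu(E_{(2)}x)=S^{-1}(x),\qquad E_{(1)}\mu(xE_{(2)})=S(x).$$
Taking $x=P(a)$ and using (1.3), we obtain (2.1). The same two formulas give $\mu(xx')=\mu(x'S^2(x))$ for $x'\in C$, and (2.2) follows. $\square$

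**2.3 Proposition.** *For $\varphi\in\mathcal I$, $a,b,c,h\in A$ and $k\in\{0,2\}$ we have*
$$(\iota\otimes\varphi)((c\otimes a)\Delta(b))=cS(a_{(1)})\,\varphi(a_{(2)}b),\tag{2.3}$$
$$ca_{(1)}\,\varphi(a_{(2)}S^{k+1}(h))=\varphi(aS^{k+1}(h_{(1)}))\,cS^k(h_{(2)}).\tag{2.4}$$

**Proof:** By (1.6) and (2.1), the left side of (2.3) is $cS(E_{(1)}a_{(1)})\varphi(E_{(2)}a_{(2)}b)$. By (1.7), (2.1) and $(S^2\otimes S^2)E=E$, the left side of (2.4) is
$$cP_\varphi(aS^{k+1}(h_{(1)}))S^k(h_{(2)})=\varphi(aS^{k+1}(E_{(1)}h_{(1)}))\,cS^k(E_{(2)}h_{(2)}).$$
In both cases $E$ is absorbed by the coproduct. $\square$

**New integrals from a given one**

The following construction takes the place of the modular automorphism, which is not available.

**2.4 Proposition.** *For $\varphi\in\mathcal I$ and $a\in A$, the functional*
$$\varphi^a(u)=\varphi(a_{(2)}uS^3(a_{(1)}))$$
*is left invariant. Moreover*
$$\varphi(au)=\varphi^{a_{(2)}}(uS^2(a_{(1)}))\qquad\text{for all }u\in A.\tag{2.5}$$

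**Proof:** i) Define $X:A\to C$ by
$$X(u)=\varphi(a_{(3)}uS^3(a_{(1)}))\,S(\varepsilon_s(a_{(2)})).$$
Here $u$ covers the last leg, and then $a_{(3)}u$ covers the first one.

Take $c,g,u\in A$ and write $T_1(a\otimes g)=\sum h\otimes p$. Then $\varphi^a(gv)=\sum\varphi(pvS^3(h))$ for all $v$. By (1.6), and (2.4) with $k=2$,
$$\begin{aligned}(\iota\otimes\varphi^a)((c\otimes g)\Delta(u))&=\sum(\iota\otimes\varphi)\big((cS(p_{(1)})\otimes1)\Delta(p_{(2)}u)(1\otimes S^3(h))\big)\\&=\sum\varphi(p_{(2)}uS^3(h_{(1)}))\,cS(p_{(1)})S^2(h_{(2)}).\end{aligned}$$
This is a linear function of the finite tensor
$$\sum h\otimes p_{(1)}\otimes p_{(2)}u=a_{(1)}\otimes a_{(2)}g_{(1)}\otimes a_{(3)}g_{(2)}u.$$
So it equals
$$\varphi(a_{(4)}g_{(2)}uS^3(a_{(1)}))\,cS\big(S(a_{(2)})a_{(3)}g_{(1)}\big)=cS(g_{(1)})X(g_{(2)}u).$$
Replacing $c\otimes g$ by $T_2(c\otimes g)$, we find
$$(\iota\otimes\varphi^a)((c\otimes1)\Delta(gu))=c\,\varepsilon_t(g_{(1)})X(g_{(2)}u).$$
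The factor following $c$ lies in $C$ and does not depend on $c$. Every element of $A$ has the form $gu$, so $\varphi^a\in\mathcal I$.

ii) Choose $e$ with $eu=u$. By (1.4), the right side of (2.5) is
$$\varphi(a_{(3)}euS^2(a_{(1)})S^3(a_{(2)}))=\varphi(a_{(2)}euS^2(\varepsilon_t(a_{(1)})))=\varphi(E_{(2)}auS^3(E_{(1)})).$$
By (2.2) and (1.3), this is $\varphi(auS^2(S(E_{(1)})E_{(2)}))=\varphi(au)$. $\square$

**An exchange formula**

Evaluating a double integral in two ways is the classical method for proving uniqueness of Haar measure. It is used in [VD1] and in [W3, Proposition 1.6]. The version below needs no right integral. The point is that $\varphi(aS(\,\cdot\,))$ is defined, even though $\varphi\circ S$ is not.

**2.5 Proposition.** *Let $\varphi,\varphi'\in\mathcal I$ and $a,c\in A$. Define elements of $A$ by*
$$a'=\varphi'(ca_{(1)})\,a_{(2)},\qquad c'=\varphi(aS^2(c_{(1)}))\,c_{(2)}.$$
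*Then $\varphi(a'S(h))=\varphi'(c'h)$ for all $h\in A$.*

**Proof:** Put $z=aS(h_{(1)})\varphi'(ch_{(2)})\in A$. Applying $\varphi'$ to (2.4) with $k=0$ gives $\varphi(z)=\varphi(a'S(h))$.

Put $d=c_{(1)}\varphi'(c_{(2)}h)\in A$. For every $e\in A$, (2.3) gives
$$zS(e)=aS(eh_{(1)})\varphi'(ch_{(2)})=aS(eS(d))=aS^2(d)S(e).$$
Hence $z=aS^2(d)$, and so $\varphi(z)=\varphi'(c'h)$. $\square$

## 3. Regularity and duality

For a subset $\mathcal S\subseteq\mathcal I$ we put
$$\begin{aligned}J(\mathcal S)&=\{b\in A\mid\varphi(Ab)=0\text{ for all }\varphi\in\mathcal S\},\\N(\mathcal S)&=\{b\in A\mid\varphi(bA)=0\text{ for all }\varphi\in\mathcal S\},\\Y(\mathcal S)&=\{y\in B\mid\varphi(Ay)=0\text{ for all }\varphi\in\mathcal S\}.\end{aligned}$$
The set $\mathcal S$ is *faithful* if $J(\mathcal S)=N(\mathcal S)=0$.

**The support of the integrals**

The first lemma adapts the arguments of Lemma 1.16 and Proposition 2.16 of [W3].

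**3.1 Lemma.** *i) If $\sum_k\varphi_k(\,\cdot\,b_k)=0$ for finitely many $\varphi_k\in\mathcal I$ and $b_k\in A$, then $\sum_k\varphi_k(\,\cdot\,\varepsilon_s(b_k))=0$.*

*ii) For every $\mathcal S\subseteq\mathcal I$ we have $J(\mathcal S)=A\,Y(\mathcal S)$.*

**Proof:** i) By (2.3),
$$\sum_kc\,b_{k(1)}\otimes\varphi_k(\,\cdot\,b_{k(2)})=0\qquad\text{for all }c\in A.\tag{3.1}$$
Apply $aS(\,\cdot\,)$ to the first factor and cancel $S(c)$. This gives $\sum_kaS(b_{k(1)})\otimes\varphi_k(\,\cdot\,b_{k(2)})=0$. Now evaluate the second factor at the first.

ii) Let $b\in J(\mathcal S)$. By (3.1), $(c\otimes1)\Delta(b)\in A\otimes J(\mathcal S)$. By i), $\varepsilon_s$ maps $J(\mathcal S)$ into $Y(\mathcal S)$. So $cb=cb_{(1)}\varepsilon_s(b_{(2)})\in A\,Y(\mathcal S)$, and we can choose $c$ with $cb=b$. The other inclusion is clear. $\square$

**3.2 Proposition.** *There is a splitting idempotent $w$ such that $J(\mathcal I)=N(\mathcal I)=(1-w)A$.*

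**Proof:** Write $J$ and $N$ for $J(\mathcal I)$ and $N(\mathcal I)$.

i) The space $\mathcal I$ is stable under $\varphi\mapsto\varphi(\,\cdot\,y)$ for $y\in B$, so $Y(\mathcal I)$ is a two-sided ideal of $B$. Hence $Y(\mathcal I)=(1-w)B$, where $w$ is a sum of block identities $e_i$. By Lemma 3.1, $J=A(1-w)$. In particular, every left invariant functional vanishes on $A(1-w)$.

ii) We show that $S(w)=w$. Let $\varphi\in\mathcal I$ and $b\in A$, and let $\omega$ be any functional. Then
$$\chi(a)=(\varphi\otimes\omega)R_1(a\otimes b)$$
is left invariant, with $P_\chi(a)=P_\varphi(a_{(1)})\,\omega(S(a_{(2)})b)$. So $\chi(a(1-w))=0$. As $\omega$ is arbitrary,
$$(1-S(w))\,(\varphi\otimes\iota)R_1(a\otimes b)=0.$$
Replace $a\otimes b$ by $T_1(a\otimes b)$ and use (1.5). We obtain
$$(1-S(w))\,\varphi(aE_{(1)})S(E_{(2)})=0.$$

If $B_i\subseteq wB$, the functionals $y\mapsto\varphi(ay)$, with $\varphi\in\mathcal I$ and $a\in Ae_i$, separate the points of $B_i$. The corresponding elements $\varphi(aE_{(1)})S(E_{(2)})$ therefore span $S(C_i)=B_i$. It follows that $w=S(w)w$. Applying $S$ and using $S^2(w)=w$, we get $S(w)=S(w)w=w$.

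iii) By Proposition 2.4, $N$ is a left ideal. Indeed, for $u\in N$,
$$\varphi(aub)=\varphi^{a_{(2)}}(ubS^2(a_{(1)}))=0.$$
Taking $b$ with $ub=u$ shows that $N\subseteq J$. By ii), $w\in M(C)$, so (2.2) gives $\varphi((1-w)a)=\varphi(a(1-w))=0$. Hence
$$(1-w)A\subseteq N\subseteq J=A(1-w).\tag{3.2}$$

iv) From (3.2) we get $(1-w)Aw=0$, and then $(1-w)M(A)w=0$ by local units. So $S$ vanishes on $wA(1-w)$.

Let $a\in wA(1-w)$. Since $w\in A_t$, we have $T_1(a\otimes b)\in wA(1-w)\otimes A$ for all $b$. Hence $R_2(c\otimes a)=0$ for all $c$. By (1.1), $(1\otimes a)E=0$, so $a=0$. Thus $w$ is central, and the inclusions in (3.2) are equalities. $\square$

**Bijectivity of the antipode**

**3.3 Proposition.** *If $\mathcal I$ is faithful, then $(A,\Delta)$ is regular.*

**Proof:** i) We claim that the elements $c'=\varphi(aS^2(c_{(1)}))c_{(2)}$, with $\varphi\in\mathcal I$ and $a,c\in A$, span $A$. Suppose that a functional $\omega$ vanishes on them. Then $aS^2(c_{(1)})\omega(c_{(2)})$ lies in $J(\mathcal I)$, so it is zero.

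Replace $a$ by $aS^2(p)$. We see that $aS^2(\,\cdot\,)\otimes\omega$ vanishes on the range of $T_2$, which is $(A\otimes A)E$. Hence $S^2(E_{(1)})\,\omega(qE_{(2)})=0$ for all $q\in A$. By Proposition 1.1, $\omega$ vanishes on $AC=A$. This proves the claim.

ii) By i) and Proposition 2.5, for any $\varphi\in\mathcal I$ and $a\in A$ there are finitely many $\varphi_k\in\mathcal I$ and $a_k\in A$ such that
$$\varphi(au)=\sum_k\varphi_k(a_kS(u))\qquad\text{for all }u\in A.\tag{3.3}$$
Choose $e\in A$ with $a_kS(e)=a_k$ for all $k$. Then $\varphi(aue)=\varphi(au)$ for *all* $u$. So (2.3) gives
$$S\big(a_{(1)}\varphi(a_{(2)}b)\big)=(\iota\otimes\varphi(a\,\cdot\,))(\Delta(b)(1\otimes e))\in A.$$
The elements $a_{(1)}\varphi(a_{(2)}b)$ span $A$. Indeed, if $\omega$ vanishes on all of them, then $(\omega\otimes\iota)T_1(a\otimes b)\in N(\mathcal I)=0$, and $\omega=0$ by fullness. We conclude that $S(A)\subseteq A$.

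iii) Now (1.6) shows that $(1\otimes a)\Delta(b)\in A\otimes A$. By (2.3), $(\iota\otimes\varphi)((1\otimes a)\Delta(b))\in S(A)$. If $\omega$ vanishes on $S(A)$, it follows that
$$(\omega\otimes\iota)((1\otimes a)\Delta(b))\in J(\mathcal I)=0.$$
Multiplying on the right by elements of $A$ and cancelling $a$ gives $(\omega\otimes\iota)T_1=0$. So $\omega=0$, and $S(A)=A$.

iv) Suppose that $S(h)=0$. By (2.4), $\varphi(aS(h_{(1)}))h_{(2)}=0$ for all $a$ and all $\varphi\in\mathcal I$. As $J(\mathcal I)=0$, this gives $R_2(a\otimes h)=0$ for all $a$. Then $(1\otimes h)E=0$ by (1.1), so $h=0$.

Hence $S$ is a bijection of $A$, and $(A,\Delta)$ is regular by [W1, Theorem 4.10]. $\square$

**The main results**

**3.4 Theorem.** *Every weak multiplier Hopf algebra is, in a unique way, a direct sum $A=A_1\oplus A_0$, where $A_1$ is an algebraic quantum groupoid and $A_0$ has no left and no right integral.*

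**Proof:** Take $w$ as in Proposition 3.2, and put $A_1=wA$ and $A_0=(1-w)A$. A functional on a direct sum is invariant exactly when its restrictions to the summands are. So $A_0$ has no left integral, while the left integrals on $A_1$ form a faithful set. By Proposition 3.3, $A_1$ is regular.

The axioms are preserved if we reverse both the product and the coproduct. This keeps the antipode and interchanges left and right integrals. If $A_0$ had a right integral, the first part of the proof would thus give a regular summand of $A_0$ with a right integral $\psi$. Then $\psi\circ S$ would be a left integral on that summand [W3, Remark 1.2], which is impossible.

In any decomposition with the stated properties we have $A_0=J(\mathcal I)$. This proves uniqueness. $\square$

**3.5 Theorem.** *Let $(A,\Delta)$ be any weak multiplier Hopf algebra. Then $\widehat A$, with the transposed operations, is an algebraic quantum groupoid. Evaluation maps $A$ onto the dual of $\widehat A$; it has kernel $A_0$ and restricts to an isomorphism on $A_1$. Moreover, the following are equivalent.*

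1. *Every component of $A$ has a left or a right integral.*
2. *$J(\mathcal I)=0$.*
3. *$N(\mathcal I)=0$, that is, $\widehat A$ separates the points of $A$.*
4. *$A$ is regular and has a faithful set of integrals.*
5. *Evaluation is an isomorphism of $A$ onto the dual of $\widehat A$.*

**Proof:** The functionals in $\widehat A$ vanish on $A_0$, and restriction identifies $\widehat A$ with $\widehat{A_1}$. The first statements follow from the duality theorem of [W3], applied to $A_1$. Since $A_0$ and $A_1$ are sums of components, Proposition 3.2 and Theorem 3.4 show that each of the five conditions means $A_0=0$. $\square$

## 4. Special cases and examples

A multiplier Hopf algebra has $B=C=\mathbb C1$, so it has only one component. We obtain the extension of Radford's theorem to algebras without identity.

**4.1 Corollary.** *A multiplier Hopf algebra with a left or a right integral is regular.*

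**Uniqueness of integrals**

From now on, $A$ is an algebraic quantum groupoid and $B_i\cong M_{n_i}(\mathbb C)$. We regard $\mathcal I$ as a $B$-bimodule by $(y\varphi y')(a)=\varphi(y'ay)$.

The pair $(A^{\mathrm{op}},\Delta)$ is also an algebraic quantum groupoid. It has the same left integrals, and its source algebra is $B^{\mathrm{op}}$. So each result above has a mirror image. For instance, Lemma 3.1 gives
$$N(\mathcal S)=\{y\in B\mid\mathcal Sy=0\}\,A.\tag{4.1}$$

**4.2 Theorem.** *There is a unique permutation $\nu$ of $I$ such that, as a $B$-bimodule,*
$$\mathcal I\cong\prod_{i\in I}M_{n_{\nu(i)}\times n_i}(\mathbb C),$$
*where $B_{\nu(i)}$ and $B_i$ act on the $i$-th factor by left and right multiplication. A left integral is faithful if and only if all its matrices are invertible. In particular, a single faithful integral exists if and only if $n_{\nu(i)}=n_i$ for all $i$.*

**Proof:** i) Suppose that $J(\mathcal S)=0$. By fullness, the elements $\varphi'(ca_{(1)})a_{(2)}$ with $\varphi'\in\mathcal S$ span $A$. By (3.3) and Proposition 2.5, every $\varphi(a\,\cdot\,)$ with $\varphi\in\mathcal I$ is then a sum of functionals $\varphi'(c\,\cdot\,)$ with $\varphi'\in\mathcal S$. The mirror image says that if $N(\mathcal S)=0$, the functionals $\varphi'(\,\cdot\,c)$ with $\varphi'\in\mathcal S$ span $\widehat A$.

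ii) As $A=\bigoplus_{i,j}e_iAe_j$, we have $\mathcal I=\prod_{i,j}e_j\mathcal Ie_i$. The space $e_j\mathcal Ie_i$ is a direct sum of copies of the simple $B_j$-$B_i$-bimodule. Let $m_{ij}$ be their number, possibly infinite. By faithfulness, for each $i$ some $m_{ij}$ is non-zero.

For each $i$ choose one simple summand of $\bigoplus_je_j\mathcal Ie_i$, and let $\mathcal S$ be the sum of the chosen summands. By (4.1), $N(\mathcal S)=0$. For $\varphi\in\mathcal I$ and $a\in A$, step i) gives $\varphi(\,\cdot\,a)=\sum_k\varphi_k(\,\cdot\,a_k)$ with $\varphi_k\in\mathcal S$. By Lemma 3.1,
$$\varepsilon_s(a)\varphi=\sum_k\varepsilon_s(a_k)\varphi_k\in\mathcal S.$$
So $B\mathcal I\subseteq\mathcal S$, which forces $\sum_jm_{ij}=1$ for every $i$. The mirror image gives $\sum_im_{ij}=1$ for every $j$. This determines $\nu$.

iii) Let $\varphi$ correspond to the matrices $(X_i)$. By Lemma 3.1, $J(\{\varphi\})=0$ exactly when every $X_i$ has zero left annihilator in $B_{\nu(i)}$, that is, when every $X_i$ is surjective. By (4.1), $N(\{\varphi\})=0$ exactly when every $X_i$ is injective. $\square$

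For $B=\mathbb C$ this is the uniqueness theorem of [VD1]. In finite dimensions, Iovanov and Kadison use a permutation of the blocks, coming from the distinguished invertible object, to study the Frobenius property [IK]. The next corollary extends their criterion to arbitrary dimension.

**4.3 Corollary.** *If all blocks of $B$ have the same size, in particular if $B$ is commutative, then $A$ has a single faithful integral.*

Positivity is another sufficient condition.

**4.4 Corollary.** *A weak multiplier Hopf $^*$-algebra with a faithful set of positive left integrals has a single faithful positive left integral.*

**Proof:** Since $E^*=E$, the involution permutes the $e_i$. If $e_i^*\ne e_i$, then $(e_ia)^*(e_ia)=0$ for all $a$. The Cauchy–Schwarz inequality and faithfulness would give $e_iA=0$. So $e_i^*=e_i$.

Fix $i$. Choose a positive left integral $\varphi$ with $\varphi(Ae_i)\ne0$ and a basis $(y_k)$ of $B_i$. Then $\varphi_i=\sum_k\varphi(y_k^*\,\cdot\,y_k)$ is a positive element of $e_i\mathcal Ie_i$. If $y\in B_i$ and $\varphi_i(Ay)=0$, Cauchy–Schwarz gives $\varphi(AB_iyB_i)=0$, so $y=0$. Hence $\nu(i)=i$ and the matrix of $\varphi_i$ is invertible. The locally finite sum $\sum_i\varphi_i$ is positive and faithful. $\square$

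**The Frobenius property is not sufficient**

A finite-dimensional weak Hopf algebra has a faithful integral exactly when it is a Frobenius algebra [BNS, Theorem 3.16]. It is suggested in [W3, Section 4] that enough integrals and a Frobenius underlying algebra might always give a single faithful integral. This fails, even if Frobenius is taken to mean that there is a faithful functional admitting a modular automorphism.

**4.5 Example.** By [IK, Proposition 2.5] there is a finite-dimensional weak Hopf algebra $H$ that is not Frobenius. It is quasi-Frobenius [BNS], and it has a faithful set of integrals, as noted in [W3].

Let $M_\infty$ be the algebra of the pair groupoid $\mathbb N\times\mathbb N$. It is spanned by matrix units $u_{mn}$, with $\Delta(u_{mn})=u_{mn}\otimes u_{mn}$. Give $A=H\otimes M_\infty$ the tensor product structure.

For a functional $\varphi$ on $A$ put $\varphi_{mn}(h)=\varphi(h\otimes u_{mn})$. Then
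$$(\iota\otimes\varphi)\Delta(h\otimes u_{mn})=h_{(1)}\varphi_{mn}(h_{(2)})\otimes u_{mn}.$$
The target algebra of $M_\infty$ consists of the diagonal matrices. So $\varphi$ is left invariant exactly when $\varphi_{mn}=0$ for $m\ne n$ and each $\varphi_{nn}$ is left invariant on $H$. These functionals form a faithful set. None of them is faithful, since $\varphi_{11}$ would then be a faithful functional on $H$.

On the other hand, let $H_0$ be the basic algebra of $H$. A basic quasi-Frobenius algebra is Frobenius [L, §16]. So $H_0$ has a faithful functional $\lambda$, with modular automorphism $\sigma$.

Both $H\otimes M_\infty$ and $H_0\otimes M_\infty$ are isomorphic to $\bigoplus_{\alpha,\beta}\operatorname{Hom}_H(P_\alpha,P_\beta)$, where $(P_\alpha)$ lists each indecomposable projective right $H$-module countably infinitely often. Hence the algebra $A$ has the faithful functional $\lambda\otimes\operatorname{Tr}$, with modular automorphism $\sigma\otimes\iota$.

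## 5. Conclusion and further research

Integrals on a weak multiplier Hopf algebra always live on a regular direct summand, where they form a faithful set. Biduality holds precisely when no component is without integrals. The only obstruction to a single faithful integral is that the permutation $\nu$ may fail to preserve the sizes of the blocks.

Two questions are not settled here. The first is whether $S(A)\subseteq A$ can fail when there are no integrals. By Proposition 1.1, such a failure cannot come from the base algebras. The second concerns other ground fields. We have worked over $\mathbb C$ because the results we quote are stated there; over other fields, Theorem 4.2 would have to allow matrix algebras over division algebras.
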